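\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Square-free reducts of almost all words]{Almost all words have exponentially many square-free reducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing a factor $XX$ of a word by $X$ is called a \emph{square reduction}, and a square-free word reached by such steps is a \emph{reduct} of the initial word. A binary word has only one reduct, while Grytczuk and Stankiewicz constructed ternary words with exponentially many.

We prove that exponential growth is typical. For every $k\geqslant3$ there is a constant $\alpha_k>1$ such that almost all words of length $n$ over $k$ letters have $(\alpha_k+o(1))^n$ reducts. We also study the least number of reductions needed to make a word square-free. We show that its maximum over words of length $n$, divided by $n$, converges for every alphabet, as conjectured by Grytczuk and Stankiewicz. Finally, we construct, in deterministic polynomial time, binary words that require linearly many reductions. The problem of constructing such words was raised by Alon, Bruck, Farnoud, and Jain.
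\end{abstract}

\maketitle

\section{Introduction}

A word of the form $XX$, with $X$ non-empty, is a \emph{square}, and $|X|$ is its \emph{period}. Thus $\mathtt{murmur}$ is a square of period $3$. Words having no square among their factors are \emph{square-free}. By a classical theorem of Thue \cite{Thue}, three letters suffice to write an infinite square-free word.

A \emph{square reduction} turns a word $UXXV$ into $UXV$, and the opposite move is a \emph{duplication}. The square-free words that can be reached from $W$ by square reductions are the \emph{reducts} of $W$. Grytczuk and Stankiewicz \cite{GS} asked how many reducts a word can have. They observed that the answer is always one for binary words, and they built special ternary words with exponentially many reducts.

Our main result answers this question for almost all words. We prove (Theorem \ref{Theorem Main}) that for each $k\geqslant3$ a random word of length $n$ over $k$ letters has $(\alpha_k+o(1))^n$ reducts with probability tending to one, where $\alpha_k>1$ is a constant. We also show that the maximum number of reducts has a well-defined exponential growth rate (Theorem \ref{Theorem Limits}).

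A random word certainly contains many factors with several reducts. The difficulty is that the choices made in these factors may be erased later. One reduction can create a longer square, whose reduction creates another, and over a fixed alphabet there is no spare letter to stop this process. We control it by always reducing a shortest square. This makes the logarithm of the number of reducts superadditive up to a small error. It then remains to protect enough independent choices to outweigh that error, which we do in Theorem \ref{Theorem Gadget}.

Our other results concern the \emph{duplication distance} of a word, that is, the least number of reductions leading to one of its reducts. Alon, Bruck, Farnoud, and Jain \cite{ABFJ} proved that its maximum over binary words of length $n$, divided by $n$, has a limit. Their proof uses the fact that binary reducts have bounded length. Conjecture 2 of \cite{GS} states that the limit exists over every alphabet, and we confirm it (Theorem \ref{Theorem Limits}). It is also shown in \cite{ABFJ}, by counting, that almost all binary words have linear distance. Finding a specific family with this property was left open there, the best construction being de Bruijn words, with distance $\Omega(n/\log n)$. We give a deterministic polynomial-time construction with linear distance (Theorem \ref{Theorem Explicit}).

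The proofs are in Section 2, and Section 3 collects questions that remain open.

Duplications are a standard model of tandem repeats in DNA, and in that literature reducts are called \emph{duplication roots}. The number of words generated from a given root was studied in \cite{FSB,JFB}. The number of roots of a given word was considered earlier by Leupold \cite{Leupold}, who also gave exponential examples. We are not aware of an earlier result on the number of roots of a typical word.

\section{The results}

We write $W\leadsto V$ if $V$ can be obtained from $W$ by zero or more square reductions. Let $r(W)$ be the number of reducts of $W$, and let $d(W)$ be its duplication distance. As in \cite{GS}, let $f_k(n)$ and $d_k(n)$ be the maxima of $r(W)$ and $d(W)$ over words of length $n$ on $k$ letters. Logarithms are natural unless a base is shown. Reducts are subsequences, so $0\leqslant\log r(W)\leqslant|W|$.

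We will often use the fact that deleting \emph{any} $p$ consecutive letters from a square of period $p$ gives the same word.

\subsection{Shortest squares first}

In the \emph{greedy reduction} of a word we repeatedly reduce the leftmost of its shortest squares, until the word becomes square-free.

\begin{lemma}\label{Lemma Greedy}
Let $W$ be a concatenation of $s+1$ square-free words. In the greedy reduction of $W$ the periods never decrease, and each period is used at most $2s$ times.
\end{lemma}

\begin{proof}
Let $XX$ be a shortest square in $UXXV$, and put $p=|X|$. Suppose that $UXV$ contains a square of period $q<p$. This square lies neither in $UX$ nor in $XV$, so it covers $X$. Therefore $X$ begins and ends with the same word $Y$ of length $p-q$. But then $XX$ contains the shorter square $YY$. This contradiction proves the first assertion.

Every square in $W$ crosses one of the $s$ junctions between the square-free pieces. We may delete a half of the square that contains this junction or is adjacent to it. Each piece then loses only a prefix or a suffix. So at all times the word is a concatenation of $s+1$ square-free, possibly empty, pieces.

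Fix $p$, and call a position $i$ a \emph{match} if the letters at $i$ and $i+p$ are equal. Squares of period $p$ correspond to blocks of $p$ consecutive matches. Reducing such a square removes its block from the sequence of matches and mismatches, and changes nothing else in that sequence. Hence the maximum number of disjoint blocks of $p$ matches drops by one. A square of period $p$ crossing a given junction starts in one of $2p-1$ consecutive positions. So that maximum number is at most $2s$ when period $p$ is first used.
\end{proof}

\begin{lemma}\label{Lemma Blocks}
There is an absolute constant $C$ such that, if $W=W_1\cdots W_t$ and $1\leqslant|W_i|\leqslant b$ for all $i$, then
$$d(W)\leqslant\sum_{i=1}^t d(W_i)+Ctb^{2/3}
\quad\text{and}\quad
\log r(W)\geqslant\sum_{i=1}^t\log r(W_i)-Ctb^{2/3}.$$
\end{lemma}

\begin{proof}
First take non-empty words $U,V$ with $|UV|=n$, and let $P,Q$ be reducts of $U,V$, respectively. By Lemma \ref{Lemma Greedy}, the first $m$ steps of the greedy reduction of $PQ$ delete at least $\sum_{i\leqslant m}\lceil i/2\rceil\geqslant m^2/4$ letters. So there are at most $2\sqrt n$ steps, and they end in a reduct of $UV$.

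The pair $(P,Q)$ can be recovered from this reduct, the number $|P|$, and the list of positions and periods of the reduced squares. (Such records are also used in \cite{GKM,ABFJ}.) Thus at most $n^{4\sqrt n+1}$ pairs give the same reduct. We obtain
$$d(UV)\leqslant d(U)+d(V)+2\sqrt n,\qquad
\log r(UV)\geqslant\log r(U)+\log r(V)-5\sqrt n\log n.$$
Both error terms are at most $C_0n^{2/3}$ for an absolute constant $C_0$.

Now join the words $W_i$ in adjacent pairs, then join the resulting words in pairs, and so on. Round $j\geqslant1$ has at most $t/2^{j-1}$ joins, each producing a word of length at most $2^jb$. The total error is at most $C_0tb^{2/3}\sum_{j\geqslant1}2^{1-j/3}$.
\end{proof}

The next theorem follows by approximate subadditivity, as in de Bruijn and Erd\H{o}s \cite{BE}.

\begin{theorem}\label{Theorem Limits}
For every $k\geqslant2$, the limits $\lim_{n\to\infty}d_k(n)/n$ and $\lim_{n\to\infty}f_k(n)^{1/n}$ exist.
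\end{theorem}

\begin{proof}
Fix $b$, and cut a word of length $n$ into pieces of length $b$ and at most one shorter piece. Lemma \ref{Lemma Blocks} gives
$$\limsup_{n\to\infty}\frac{d_k(n)}n\leqslant\frac{d_k(b)}b+Cb^{-1/3}.$$
Choosing all the full pieces to have $f_k(b)$ reducts, we also get
$$\liminf_{n\to\infty}\frac{\log f_k(n)}n\geqslant\frac{\log f_k(b)}b-Cb^{-1/3}.$$
Take the lower limit over $b$ in the first inequality and the upper limit in the second.
\end{proof}

\subsection{Related words and coded words}

Following \cite{GS}, we call two words \emph{related} if they are connected by a sequence of reductions and duplications. This is equality in the free idempotent semigroup, which was described by Green and Rees \cite{GR} (see also \cite[Chapter 2]{Lothaire}). We need the following consequence of their description: if $X,Y,Z,Z'$ are ternary words, and each of $X,Y$ contains all three letters, then $XZY$ and $XZ'Y$ are related.

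The next fact may be folklore. Its proof is the usual argument with parallel moves from rewriting theory.

\begin{proposition}\label{Proposition Common}
If $U$ and $V$ are related, then $W\leadsto U$ and $W\leadsto V$ for some word $W$.
\end{proposition}

\begin{proof}
Write $S\rightrightarrows T$ if $T$ arises from $S$ by duplicating some pairwise disjoint factors. We claim that
\begin{equation}\label{Strip}
\text{if $S\rightrightarrows T$ and $S'\leadsto S$, then $S'\rightrightarrows T'$ and $T'\leadsto T$ for some $T'$.}
\end{equation}
By induction it suffices to treat $S=AYB$ and $S'=AYYB$.

Suppose that $Y$ lies inside a duplicated factor $X$. In $S'$ this factor becomes a word $X'\leadsto X$. We duplicate $X'$ together with the remaining factors, and use $X'X'\leadsto XX$.

Otherwise each duplicated factor lies in $AY$ or in $YB$. If it starts in $A$, insert its copy in front of it. If it ends in $B$, insert its copy behind it. This gives $T=A_1Y_1B_1$, where $Y_1$ comes from $Y$ by duplicating the factors contained in $Y$. In $AYYB$, duplicate the factors starting in $A$, the factors ending in $B$, and the inner factors in both copies of $Y$. They are pairwise disjoint, and the result is $A_1Y_1Y_1B_1\leadsto T$. This proves \eqref{Strip}.

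Now follow a path from $U$ to $V$, maintaining a word $W$ that reduces both to $U$ and to the current word. A reduction requires no change of $W$. At a duplication $S\to T$, apply \eqref{Strip} with $S'=W$ and replace $W$ by $T'$.
\end{proof}

\begin{lemma}\label{Lemma Code}
Let $h=66$. There are ternary words $E_j^0,E_j^1,D_j$, for $j\geqslant1$, with the following properties.
\begin{enumerate}
\item The words $E_j^0$ and $E_j^1$ are different and have length $h$.
\item Every word $E_1^{e_1}E_2^{e_2}\cdots E_m^{e_m}$, with $e_j\in\{0,1\}$, is square-free.
\item We have $D_j\leadsto E_j^0$ and $D_j\leadsto E_j^1$, and the lengths $|D_j|$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Brandenburg \cite{Brandenburg} constructed a morphism $g$ from six letters to three letters, with all letter images of length $22$, that maps square-free words to square-free words. Identify its domain alphabet with $\{\mathtt{a,b,c}\}\times\{0,1\}$. Take an infinite ternary square-free word $t_1t_2\cdots$ and put
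$$E_j^e=g(t_{3j-2},0)\,g(t_{3j-1},e)\,g(t_{3j},0).$$
Different letters have different images under $g$, so (1) holds, and (2) is immediate. A ternary square-free word of length $22$ contains all three letters. Hence $E_j^0$ and $E_j^1$ are related, and Proposition \ref{Proposition Common} provides $D_j$. Only finitely many different pairs occur, so finitely many words $D_j$ suffice.
\end{proof}

A \emph{coded word} is a product of \emph{blocks} $E_j^{e_j}$ over an interval of indices. In a \emph{random} coded word the bits $e_j$ are uniform and independent.

\begin{lemma}\label{Lemma Random}
Consider a concatenation of fixed words and independent random coded words. Let $I$ be an interval of $\ell\geqslant2h$ positions inside one of the coded words. The factor at $I$ equals a given word with probability at most $2^{2-\ell/h}$. The same bound holds for the probability that it equals the factor at another given interval.
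\end{lemma}

\begin{proof}
The interval $I$ contains at least $\ell/h-2$ whole blocks, which gives the first bound. Suppose that the other interval is $I-s$, with $s>0$. If $s<h$, equality would produce a square inside $I$, which is impossible. If $s\geqslant h$, reveal the blocks from left to right. Each whole block in $I$ has to match letters already revealed, and does so with probability at most $1/2$. The case of $I+s$ is symmetric.
\end{proof}

\subsection{Almost all words have many reducts}

We begin by showing that, near any given position, a square-free word offers few opportunities for creating a long square.

A \emph{partial word} $Z$ may have holes $\diamond$ in place of some letters. A \emph{repetition} in $Z$ is a pair $(I,p)$ with $p\geqslant1$ and $|I|\geqslant p/4$, where $I$ is a maximal interval of positions $i$ such that $Z[i]$ and $Z[i+p]$ are equal letters. Holes do not count as letters.

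\begin{lemma}\label{Lemma Repetitions}
Let $Z$ be a partial word of length at most $n$ with at most two maximal hole-free factors, each square-free. For every position $x$ and every $K\geqslant1$, there are $O(K\log n)$ repetitions $(I,p)$ such that $I$ meets $[x-Kp,x+Kp]$.
\end{lemma}

\begin{proof}
The periods $p<8$ contribute $O(K)$ repetitions. Let $8b\leqslant p<16b$, where $b$ is a power of two. Since $|I|\geqslant2b$, the interval $I$ contains an interval $J=(ib,(i+1)b]$ at distance $O(Kb)$ from $x$. There are $O(K)$ choices of $J$. Two occurrences of a word of length $b$ in a square-free word start more than $b$ positions apart. So for a given $J$ there are at most $16$ possible values of $p$, and the pair $(J,p)$ determines $I$. It remains to sum over the $O(\log n)$ values of $b$.
\end{proof}

From now on $n$ is sufficiently large, and
$$\lambda=2\big\lceil(\log n)^{1/12}\big\rceil.$$
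Split the indices $1,\dots,2\lambda^5+\lambda$ into three consecutive intervals of sizes $\lambda^5,\lambda,\lambda^5$. Let $\mathcal A,\mathcal M,\mathcal B$ be the corresponding sets of coded words, and put
$$\Gamma_n=D_1D_2\cdots D_{2\lambda^5+\lambda}.$$
Then $|\Gamma_n|=o(\log n)$. For all $A\in\mathcal A$, $M\in\mathcal M$, and $B\in\mathcal B$, the word $AMB$ is a reduct of $\Gamma_n$. The middle part will carry a free choice. The next lemma shows that the outer parts can shield it from the neighbouring text.

\begin{lemma}\label{Lemma Shield}
Let $R$ be a square-free word over any alphabet, with $0\leqslant|R|\leqslant n$. There are $B\in\mathcal B$, $A\in\mathcal A$, and a word $Q$ such that:
\begin{enumerate}
\item $BRA\leadsto Q$;
\item $Q$ begins with the first half of $B$ and ends with the second half of $A$;
\item $MQM'$ is square-free for all $M,M'\in\mathcal M$.
\end{enumerate}
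The same holds with $B$ and $M$ left out, or with $A$ and $M'$ left out.
\end{lemma}

\begin{proof}
Write $F=MB$ and $G=AM'$. The one-sided versions are proved in the same way, with $F$ or $G$ empty. Put
$$L=h(\lambda^5+\lambda),\qquad \ell=\lambda^2,\qquad K=62\ell.$$

\emph{Step 1: the choice of $A$ and $B$.}
We declare the following positions of $FRG$ to be \emph{critical}:
\begin{itemize}
\item all positions of $F$ and $G$;
\item all positions within distance $4KL$ of an end of $R$;
\item all positions within distance $3L$ of an end of $I$ or of $I+p$, where $(I,p)$ is a repetition of $R$ and $I$ comes within distance $Kp$ of an end of $R$.
\end{itemize}
These positions do not depend on the letters of $F$ and $G$. By Lemma \ref{Lemma Repetitions}, their number is $O(KL\log n)=\lambda^{O(1)}$.

Call $(M,B,A,M')$ \emph{bad} if some factor of length $\ell$ of $F$ or $G$ has a second occurrence in $FRG$ starting at a critical position. By Lemma \ref{Lemma Random}, a uniformly random quadruple is bad with probability at most
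$$\lambda^{O(1)}2^{-\lambda^2/h}<4^{-\lambda}.$$
There are only $4^\lambda$ pairs $(M,M')$. So we can fix $A$ and $B$ for which no quadruple is bad.

Take any $M,M'$ and run the greedy reduction of $FRG$. We keep the current word in the form $F'R'G'$, where $F'$ is a prefix of $F$, $R'$ is a factor of $R$, and $G'$ is a suffix of $G$. Call a step \emph{shallow} if its square contains fewer than $6\ell$ letters of $F'$ and fewer than $6\ell$ letters of $G'$.

\emph{Step 2: an initial sequence of shallow steps has fewer than $60\ell$ terms.}
By Lemma \ref{Lemma Greedy}, the steps with period at most $12\ell$ come first, and there are at most $48\ell$ of them. In each we delete a half of the square touching a junction, as in the proof of that lemma.

Now consider a shallow step with period $p>12\ell$. Its square contains more than $p$ letters of $R'$. If it meets $G'$, we delete the last $p$ letters of $R'$. Otherwise it meets $F'$, and we delete the first $p$ letters of $R'$.

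Suppose that the square misses $F'$ and contains $j>0$ letters of $G'$. After the step, the new $R'$ followed by these $j$ letters is a prefix of the old $R'$, so it is square-free. This remains true when prefixes of $R'$ are deleted. Hence the next step of the same kind has a larger $j$, and there are fewer than $6\ell$ such steps. Symmetrically, fewer than $6\ell$ of these steps miss $G'$.

Finally, if the square meets both $F'$ and $G'$, then afterwards $|R'|<p$. The next reduced square, if any, has more than $p>12\ell$ letters outside $R'$, so the shallow sequence ends. Altogether it has at most $48\ell+2(6\ell-1)+1<60\ell$ steps.

\emph{Step 3: every step is shallow.}
Consider the first step that is not, and let $p$ be its period. We treat the case when its square contains at least $6\ell$ letters of $G'$; the case of $F'$ is symmetric. Some $3\ell$ consecutive letters of $G'$ lie in one half of the square. Among their partners in the other half, some $\ell$ consecutive letters lie in a single one of $F',R',G'$. They give a second occurrence of a factor of $G$ in the original word $FRG$. We show that it starts at a critical position, contradicting Step 1.

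This is clear unless it lies in $R'$. In that case the square contains the right end of $R'$. Let $[a,b]$ be the interval of $R$ occupied by the square. All earlier periods are at most $p$, so by Step 2 this interval lies within distance $Kp$ of the right end of $R$. If $p\leqslant4L$, we are done.

If $p>4L$, then $[a,b-p]$ has at least $p-2L>p/2$ positions, and it extends to a repetition $(I,p)$ of $R$. Since $R$ is square-free, $|I|<p$. Thus the right end of $I$ is within distance $2L$ of $b-p$. The partners of the letters of $G'$ lie in $[b-p+1,b-p+L]$, so their positions are critical.

We have shown that all steps are shallow. Each of $F,G$ loses at most $48\ell\cdot6\ell$ letters, so the reduced squares reach at most $300\lambda^4$ letters into it. For large $n$ this is less than half the length of $A$ or $B$. The whole process is therefore the greedy reduction of $BRA$, and it leaves $M$, $M'$, and the outer halves of $B$ and $A$ untouched. It ends in a square-free word $MQM'$, where $Q$ does not depend on $M,M'$.
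\end{proof}

\begin{theorem}\label{Theorem Gadget}
Let $n$ be sufficiently large. If a word $W$ of length at most $n$ contains $T$ disjoint occurrences of $\Gamma_n$, then $r(W)\geqslant2^T$.
\end{theorem}

\begin{proof}
We may assume that $T\geqslant1$. Reducing the text outside the occurrences gives
$$W\leadsto R_0\Gamma_nR_1\cdots\Gamma_nR_T,$$
with all $R_i$ square-free. Apply Lemma \ref{Lemma Shield} to each $R_i$, using the one-sided versions for $R_0$ and $R_T$. We obtain reductions $B_iR_iA_{i+1}\leadsto Q_i$, where $B_0$ and $A_{T+1}$ are empty. The $i$-th copy of $\Gamma_n$ reduces to $A_iM_iB_i$ for any $M_i\in\mathcal M$. Hence
$$W\leadsto Q_0M_1Q_1\cdots M_TQ_T$$
for all choices of the words $M_i$, and different choices give different words. It remains to make $2^T$ of them square-free.

Put $\mu=h\lambda$. This is the length of each $M_i$, and it is divisible by $4$. Write $P_i=Q_0M_1\cdots M_iQ_i$. We choose $M_1,M_2,\dots$ in turn. At turn $i$, assume that $P_{i-1}$ is square-free, and consider the partial word
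$$Z_i=P_{i-1}\diamond^\mu Q_i\diamond^\mu,$$
where the last block of holes is omitted if $i=T$. Call $p\geqslant8\mu$ \emph{dangerous} if $Z_i$ has a factor of length $2p$ that meets the first block of holes and whose halves agree wherever both have letters.

In such a factor, at least $p-2\mu$ pairs of corresponding positions avoid the holes. These pairs form at most three intervals, so one interval has length at least $p/4$. By Lemma \ref{Lemma Repetitions}, there are $O(\log n)$ dangerous periods.

Call $M\in\mathcal M$ \emph{forbidden} if, when it is placed in the first block of holes, some $\mu/4$ consecutive letters of $M$ coincide with the letters of $Z_i$ lying $p$ positions to their left, or with those lying $p$ positions to their right, for some dangerous $p$. By Lemma \ref{Lemma Random}, the proportion of forbidden words is
$$O(\mu\log n)\,2^{-\lambda/4}<1/2.$$
So at least two words are not forbidden. Let $M_i$ be any such word.

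We claim that $P_i$ is square-free. Suppose that it contains a square of period $p$. By Lemma \ref{Lemma Shield}(3), this square contains some $M_j$ entirely; take the largest such $j$. The word $M_j$ is surrounded by halves of $A_j$ and $B_j$, and $A_jM_jB_j$ is square-free. These halves are longer than $16\mu$, so $p\geqslant8\mu$.

Some $\mu/2$ consecutive letters of $M_j$ lie in one half of the square. Their partners avoid $M_j$ and meet at most two of the words $Q_0,M_1,Q_1,\dots$. So $\mu/4$ consecutive partners lie in a single one of these words. If this word is not $M_{j+1}$, it is a part of $P_{j-1}$ or it is $Q_j$. The square lies within the positions of $Z_j$, so $p$ was dangerous at turn $j$, and $M_j$ was forbidden. If this word is $M_{j+1}$, then $p$ was dangerous at turn $j+1\leqslant i$, and $M_{j+1}$ was forbidden. Both cases are impossible.

Thus there are at least two choices at every turn, and each resulting word $P_T$ is a reduct of $W$.
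\end{proof}

We can now prove the main result.

\begin{theorem}\label{Theorem Main}
For every $k\geqslant3$ there is a constant $\alpha_k>1$ with the following property. If $W$ is a uniformly random word of length $n$ over $k$ letters, then
$$r(W)^{1/n}\longrightarrow\alpha_k\quad\text{in probability.}$$
Moreover, for every $1<\alpha<\alpha_k$, the proportion of words of length $n$ with fewer than $\alpha^n$ reducts is exponentially small in $n$.
\end{theorem}

\begin{proof}
Let $m_n$ be the expectation of $\log r(W)$. Cutting $W$ into pieces of length $b$ and using Lemma \ref{Lemma Blocks}, we get
\begin{equation}\label{Mean}
\liminf_{n\to\infty}\frac{m_n}n\geqslant\frac{m_b-Cb^{2/3}}b
\end{equation}
for every $b$. It follows that $m_n/n$ converges to some $\rho\in[0,1]$.

A random word of length $b$ has $\lfloor b/|\Gamma_b|\rfloor$ disjoint intervals of length $|\Gamma_b|$. Each of them carries $\Gamma_b$ with probability $k^{-|\Gamma_b|}=b^{-o(1)}$. Theorem \ref{Theorem Gadget} therefore gives $m_b\geqslant b^{1-o(1)}$. So the right side of \eqref{Mean} is positive for large $b$, and $\alpha_k=e^\rho$ is greater than $1$.

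Given $\varepsilon>0$, fix $b$ for which the right side of \eqref{Mean} exceeds $\rho-\varepsilon/2$. For the full pieces $W_i$ of $W$, the variables $\log r(W_i)$ are independent, lie in $[0,b]$, and have mean $m_b$. By Lemma \ref{Lemma Blocks} and Hoeffding's inequality, the variable $\xi_n=\frac1n\log r(W)$ is below $\rho-\varepsilon$ with exponentially small probability. This proves the second assertion. It also implies that
$$\mathbb E|\xi_n-\rho|=\mathbb E(\xi_n-\rho)+2\,\mathbb E\max(\rho-\xi_n,0)\longrightarrow0,$$
which proves the first.
\end{proof}

There are fewer than $k^{m+1}$ words of length at most $m$. So for almost every word over at least three letters, all but an exponentially small fraction of its reducts have linear length.

\subsection{Binary words far from their reduct}

The bound $\Omega(n/\log n)$ in \cite{ABFJ} comes from counting distinct factors of logarithmic length. To gain the missing logarithm, we follow such factors through the reduction and show that many of them must be damaged many times.

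Put $\delta=10^{-4}$, and let $B$ be a binary word of length $L$. A word $F$ is a \emph{near ancestor} of $B$ if $|F|\leqslant L$ and $B$ is a factor of a word obtained from $F$ by at most $\delta L$ duplications, which together add at most $8L$ letters.

For $L$ divisible by $4$, call a binary word $W$ \emph{$L$-rigid} if:
\begin{enumerate}
\item[(i)] every near ancestor of a factor of $W$ of length $L$ is longer than $L/2$;
\item[(ii)] near ancestors of two disjoint factors of $W$ of length $L$ never have a common factor of length $L/4$.
\end{enumerate}

\begin{lemma}\label{Lemma Rigid}
Let $L_j=2^{j+1}\lceil5\log_2n\rceil$ for $1\leqslant j\leqslant16$. For large $n$, a binary word of length $n$ that is $L_j$-rigid for all $j$ can be found deterministically in time polynomial in $n$.
\end{lemma}

\begin{proof}
We first count derivations, using the normal form from \cite{ABFJ}. Suppose that a word of length at most $N$ is reduced in $t$ steps, with starting positions $i_1,\dots,i_t$ and periods $p_1,\dots,p_t$. Among all $t$-step reductions with the same result, choose one with $(i_1,\dots,i_t)$ lexicographically least. No square then ends before the start of the previous one, since otherwise the two steps could be exchanged. Hence, with $i_0=0$, the numbers $i_s-i_{s-1}+2p_s$ are positive, and their sum is at most $3N$. The periods sum to at most $N$. So there are at most $\binom Nt\binom{3N}t$ such lists of positions and periods.

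Let $L$ be one of the numbers $L_j$. A word $B$ of length $L$ is determined by a near ancestor $F$ together with a \emph{scheme}. The scheme consists of $|F|$, a list as above with $N=9L$, and the position of $B$. For large $L$ the number of schemes is at most
$$9L^2\sum_{t\leqslant\delta L}\binom{9L}t\binom{27L}t\leqslant2^{L/40},$$
by the inequality $\binom Nt\leqslant(eN/t)^t$.

Now choose $W$ uniformly at random. A given factor violates (i) with probability at most $2^{L/40}2^{L/2}2^{-L}$. For (ii), fix two schemes and the two positions of the common factor. This leaves at most $2^{2L-L/4}$ pairs of near ancestors. So a given pair of disjoint factors violates (ii) with probability at most $L^22^{L/20}2^{-L/4}$. For large $n$, both probabilities are below $2^{-L/6}\leqslant n^{-10/3}$. There are $O(n^2)$ conditions in total, so the expected number of violations is less than $1$.

As in the code construction of Schulman and Zuckerman \cite{SZ}, we can afford exhaustive search on words of logarithmic length. All violating words and pairs of words can be listed in time $2^{O(L)}=n^{O(1)}$. From these lists we can compute the expected number of violations conditional on any prefix of $W$. We now use the method of conditional expectations: choose the letters one by one so that this expectation never increases. The final word has no violations.
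\end{proof}

\begin{theorem}\label{Theorem Explicit}
There is a deterministic algorithm, running in time polynomial in $n$, which for every sufficiently large $n$ outputs a binary word $W$ of length $n$ with $d(W)\geqslant10^{-5}n$.
\end{theorem}

\begin{proof}
Take $W$ from Lemma \ref{Lemma Rigid}, and consider any sequence of $m$ reductions making it square-free. Let $s_j$ be the number of steps with period greater than $L_j/2$. A step with period $p$ contributes less than $4p$ to $\sum_jL_js_j$, and the periods sum to at most $n$. So we can choose $L=L_j$ with $s_j\leqslant n/(4L)$.

Mark $\lfloor n/L\rfloor$ disjoint factors of $W$ of length $L$. Each has a \emph{trace}, which is an interval of the current word and is initially the factor itself. We follow each trace until we discard it. We will ensure that a trace is always a near ancestor of its marked factor, and hence is longer than $L/2$ by (i).

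Consider a step $UXXV\to UXV$ with period $p$. A trace contained in the prefix $UX$ or in the suffix $XV$ is carried to $UXV$ unchanged. Any other trace crosses the middle of the square, and we say that it is \emph{hit}. We discard a trace at a hit if one of the following holds:
\begin{enumerate}
\item[(a)] $p>L/2$;
\item[(b)] the periods of its hits, including this one, sum to more than $8L$;
\item[(c)] it has now been hit more than $\delta L$ times.
\end{enumerate}

Otherwise, number the positions so that the square is $[1,2p]$ and the trace is $[a,b]$, where $a\leqslant p<b$. We define the new trace in $UXV$ to be $[a,p]\cup[1,b-p]$. The old trace is longer than $L/2\geqslant p$, so this union is an interval containing $[1,p]$. It is not longer than the old trace, and duplicating $X$ in it gives a word containing the old trace. Since (b) and (c) fail, the new trace is again a near ancestor of the marked factor.

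Each step hits at most two traces. Indeed, a trace that is hit extends at least $L/4$ letters to one side of the middle of the square. Among three such traces, two would extend to the same side, contradicting (ii).

The final word has length at most $3$, so every trace is eventually discarded. At most $2s_j\leqslant n/(2L)$ traces are discarded because of (a). The periods of all hits sum to at most $2n$, so at most $n/(4L)$ traces are discarded because of (b). Thus at least $n/(4L)-1\geqslant n/(5L)$ traces are discarded because of (c). Counting their hits gives
$$2m\geqslant\frac n{5L}\cdot\delta L,$$
that is, $m\geqslant10^{-5}n$.
\end{proof}

\section{Discussion}

Our proof that $\alpha_k>1$ applies \eqref{Mean} at a very large scale, and it gives no useful numerical estimate. The distance constants are also unknown. For $k\geqslant3$ they are at least $2/3$. To see this, triple every letter of a square-free word. By \cite[Lemma 4]{GS}, all reductions then take place inside runs of equal letters, and each run needs two of them.

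\begin{problem}
Estimate $\alpha_3$ and $\lim f_3(n)^{1/n}$. Does $\lim d_k(n)/n$ depend on $k$ for $k\geqslant3$?
\end{problem}

Most reducts of a typical ternary word are long, but this says nothing about the shortest one. The length of a shortest reduct is subadditive under concatenation, so its expectation divided by $n$ converges. We were not able to decide whether the limit is zero. This question is close to the capacity problems studied in \cite{FSB,JFB}.

\begin{problem}
Does almost every ternary word of length $n$ have a reduct of length $o(n)$?
\end{problem}

Finally, the words in Theorem \ref{Theorem Explicit} are explicit in the algorithmic sense, and the exponent in the running time is very large. An example given by a formula would be of interest.

\begin{problem}
For a prime $q$, consider the binary word of length $q-1$ whose $i$-th letter records whether $i$ is a quadratic residue modulo $q$. Is its duplication distance $\Omega(q)$?
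\end{problem}

\end{document}
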